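\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ol}{\overline}
\newcommand{\OS}[2]{\underline{#1}_{\;#2}}
\newcommand{\BoP}[1]{\OS{BoP}{#1}}
\newcommand{\BPP}{\overline{BP}}
\newcommand{\BPn}[1]{BP\langle #1\rangle}
\newcommand{\BoPn}[1]{BoP\langle #1\rangle}
\newcommand{\Zp}{\mathbb Z_{(2)}}
\newcommand{\Zq}{\mathbb Z/2}
\newcommand{\sA}{\mathscr A}
\newcommand{\sL}{\mathscr L}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{The homotopy type of the Omega spectrum for $BoP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

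\begin{abstract}
We split $\BoP{i}$ into irreducible factors for every $i\ge2$. This finishes the determination of the 2-local homotopy type of the spaces in the Omega spectrum for $MSU$. We construct the spectra $\BoPn n$ conjectured by Wilson and prove both of his conjectured splittings. His formula for $H^*(\BoPn n)$ is correct up to extensions, but no choice of spectra satisfies it exactly. We also disprove a conjecture of Slack: there is no countable list of spaces whose products give all 2-local infinite loop spaces with torsion-free homology.
\end{abstract}

\maketitle

\section{Context}

Everything in this paper is localized at 2. For a spectrum $E$ we write $\OS Ei=\Omega^\infty\Sigma^iE$.

Wilson, \cite[1973]{W1}, showed that the spaces $\OS{BP}i$ have torsion-free homology. In \cite[1975]{W2} he split them into irreducible factors $Y_m$, now called Wilson spaces, and proved that an H-space with free homology and free homotopy is a product of these. See \cite[\S2]{CHY} for a recent account. Slack, \cite{Slack}, proved that at odd primes the hypothesis on homotopy is automatic for infinite loop spaces. At 2 it is not, as $BSp$ shows.

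Special unitary cobordism supplies many more examples. Its coefficients were determined by Conner and Floyd, \cite[1966]{CF}. Pengelley, \cite[1982]{Peng}, split $MSU$ into suspensions of $BP$ and of a new spectrum $BoP$, which Baker and May, \cite[2004]{BM}, later studied as a minimal atomic complex. Wilson, \cite[2018]{W}, proved that $\BoP i$ has torsion-free homology for $i\ge2$ and found its homotopy type for $i\le6$.

Two conjectures were left in that paper. The first, \cite[Conjecture 2.11]{W}, describes $\BoP i$ for $i>6$ in terms of hypothetical spectra $\BoPn n$ and predicts their cohomology. The second, due to Slack and recorded in \cite[Remark 2.12]{W}, proposes to classify all 2-local infinite loop spaces with torsion-free homology by means of products of the resulting spaces. We know of no later progress on either one. We settle both.

\section{Introduction}

Homology has $\Zq$ coefficients unless others are shown. By free homology we mean that $H_*(-;\Zp)$ is free and of finite type. For $q\ge1$, define integers $k(q)\ge2$ and $s(q)\ge1$ by
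\[
2^{k(q)-2}\le q<2^{k(q)-1},\qquad s(q)=2^{k(q)-1}-q.
\]

\begin{thm}\label{main}
There are connective spectra $\BoPn n$, $n\ge1$, with $\BoPn1=bo$, and maps $\rho\colon BoP\ra\BoPn n$ with the following properties.
\begin{enumerate}
\item For $2\le i\le 8n-2$, the map $\rho$ is the first projection in a splitting of spaces
\begin{equation}\label{split}
\BoP i\simeq\OS{\BoPn n}i\times\prod_{s(q)\ge n}\OS{\BPn{k(q)}}{i+8q-2}.
\end{equation}
For $i>8n-2$, the map $\BoP i\ra\OS{\BoPn n}i$ has no section.
\item If also $i>8n-10$, every factor in \eqref{split} is irreducible.
\item There is an irreducible splitting
\[
\OS{\BoPn{n+1}}{8n-2}\simeq\OS{\BoPn n}{8n-2}\times\prod_{2^{k-2}\ge n}\OS{\BPn k}{2^{k+2}-4}.
\]
\end{enumerate}
\end{thm}

\begin{remark}
Put $i=8n-2$ and $q=2^{k-2}+u$. The product in \eqref{split} becomes that of the spaces $\OS{\BPn k}{2^{k+1}+8(n+u)-4}$ with $0\le u<2^{k-2}-n+1$. This is the first splitting in Wilson's conjecture, and (3) is the second. The splitting \eqref{split} for $n=1$ is \cite[Theorem 2.9]{W}. Each $i\ge2$ satisfies $8n-10<i\le8n-2$ for one $n$. Together with \cite{Peng,W2,W}, the theorem therefore gives the homotopy type of every $\OS{MSU}i$.
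\end{remark}

The rest of Wilson's conjecture is stable. Let $\sA$ be the Steenrod algebra and, for $l\le\infty$, let
\[
\sA(l)=\sA/\sA(Q_0,\dots,Q_l),\qquad \sA(2,l)=\sA/\sA(Q_0,Sq^2,Q_1,\dots,Q_l).
\]
For $n\ge2$ put $k=k(n-1)$, and let $\sL_n$ be the following set of pairs $(d,l)$:
\[
(8a,k)\quad\text{for } 0\le a\le 2^{k-1}-n,\qquad\qquad(2^{l+1}-8s,l)\quad\text{for } l>k,\ 1\le s<n.
\]
After reindexing, the prediction for $n>2$ is that $H^*(\BoPn n)\cong\bigoplus_{\sL_n}\Sigma^d\sA(2,l)$, and that there is a cofibration $\BoPn n\ra\BPP\langle n\rangle\ra\Sigma^2\BoPn n$, short exact on cohomology, with $\BPP\langle n\rangle\simeq\bigvee_{\sL_n}\Sigma^d\BPn l$.

We set $\BPP\langle n\rangle=\BoPn n\wedge C\eta$. This gives a cofibration that is short exact on cohomology, and $\BPP\langle1\rangle=bu$. The predicted pieces are all correct.

\begin{thm}\label{filt}
For $n\ge2$, the $\sA$-module $H^*(\BoPn n)$ has a well-ordered increasing filtration whose quotients are the $\Sigma^d\sA(2,l)$, $(d,l)\in\sL_n$. The module $H^*(\BPP\langle n\rangle)$ has one whose quotients are the $\Sigma^d\sA(l)$.
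\end{thm}

These filtrations do not split, and no other construction could make them split.

\begin{thm}\label{false}
Let $n\ge2$. Let $E$ be any connective spectrum for which there is an equivalence \eqref{split}, with $i=8n-2$ and $E$ in place of $\BoPn n$. Then $H^*(E)\not\cong\bigoplus_{\sL_n}\Sigma^d\sA(2,l)$, and there is no cofibration $E\ra\bigvee_{\sL_n}\Sigma^d\BPn l\ra\Sigma^2E$ that is short exact on cohomology.
\end{thm}

Our last theorem shows that Slack's conjecture cannot be repaired by adding countably many spaces to his list.

\begin{thm}\label{slack}
Given any countable collection of spaces, there is a 7-connected infinite loop space with free homology, concentrated in even degrees, that is not equivalent to a product of spaces from the collection.
\end{thm}

Sections \ref{secY} and \ref{secrev} collect what we need about Wilson spaces and $BoP$. In section \ref{sechur} we compute the Hurewicz map of $\BoP i$, which tells us which Wilson spaces can split off. In section \ref{secmod} we rebuild $BoP$ as an $MSU$-module, and in section \ref{secsplit} we use this to construct $\BoPn n$ and prove theorem \ref{main}. The last three sections prove theorems \ref{filt}, \ref{false} and \ref{slack}.

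\section{Wilson spaces and the Hurewicz map}\label{secY}

Spaces in this section are simply connected and of finite type over $\Zp$. We write $h$ for the mod 2 Hurewicz map. Let $I=(2,v_1,v_2,\dots)\subset BP_*$, and let $P_k$ be the Poincar\'e series, in a variable $\xi$, of $\BPn k_*=\Zp[v_1,\dots,v_k]$. For $2^{j+1}-2<m\le2^{j+2}-2$, put $Y_m=\OS{\BPn j}m$.

\begin{thm}[\cite{W1,W2}; see {\cite[Theorem 2.8]{W}}]\label{wilson}
The spaces $Y_m$ and $\OS{BP}m$ have free homology. An H-space with free homology and free homotopy is a product of spaces $Y_m$.
\end{thm}

The factors of such a product are determined, by induction on $m$, by the ranks of its homotopy groups. We also use Wilson's lifting argument. The $k$-invariants of an H-space are torsion. So if $X$ has free homology, every map $X\ra K(\Zp,m)$ lifts to $Y_m$ and to $\OS{BP}m$. In particular we can fix maps $Y_m\ra\OS{BP}m$ of degree one on the bottom cell.

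\begin{lemma}\label{hBP}
Let $m\ge2$. The map $h\colon BP_*\ra H_{*+m}(\OS{BP}m)$ kills $I^2$, and $h(v_k)\ne0$ if and only if $m\le2^{k+1}-2$. On $Y_m$, the map $h$ vanishes above degree $m$.
\end{lemma}

\begin{proof}
The stable Hurewicz image of $v_k$ is zero, and homology suspension is an isomorphism below degree $2m$. So $h(v_k)=0$ if $m>|v_k|=2^{k+1}-2$. A monomial $vv_kv_l$ with $l\le k$ is the image of $v_l$ under $vv_k\colon\OS{BP}{m+|vv_k|}\ra\OS{BP}m$, so $h$ kills it too. The statement about $Y_m$ follows by projection.

Let $2^{j+1}-2<m\le2^{j+2}-2$. The identity
\begin{equation}\label{tele}
P_\infty=P_j+\sum_{k>j}\xi^{2^{k+1}-2}P_k
\end{equation}
and theorem \ref{wilson} give $\OS{BP}m\simeq Y_m\times\prod_{k>j}Y_{m+|v_k|}$. Hence $h(v_k)\neq0$ for $k>j$.
\end{proof}

The next argument is of the kind used for minimal atomic complexes in \cite{BM}.

\begin{lemma}\label{self}
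A map $f\colon X\ra X$ that is injective on the image of $h$ is an equivalence.
\end{lemma}

\begin{proof}
Suppose $f$ induces an equivalence on the Postnikov section $X[d-1]$. It acts on the exact sequence $H_{d+1}(X[d-1])\ra\pi_d(X)/2\xrightarrow{h}H_d(X)$. It is onto on the image of the first map and on the image of $h$. So it is onto on $\pi_d(X)/2$, and hence bijective on $\pi_d(X)$. Now induct on $d$.
\end{proof}

Call a space \emph{minimal} if its lowest homotopy group is $\Zp$ and $h$ vanishes on all higher ones. The image of $h$ for a product is the direct sum of the images for the factors, so a minimal space is irreducible. By lemma \ref{self}, a self-map of a minimal space that is an isomorphism on the lowest group is an equivalence.

\begin{lemma}\label{off}
Let $X$ be an H-space with free homology. Let $f_\alpha\colon Y_{m_\alpha}\ra X$ be maps whose bottom cells have linearly independent images under $h$. Then $X\simeq X'\times\prod Y_{m_\alpha}$, with the $f_\alpha$ as the inclusions of the factors.
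\end{lemma}

\begin{proof}
Multiply the $f_\alpha$ to get $f\colon\prod Y_{m_\alpha}\ra X$. Choose $\Zp$-cohomology classes that are dual mod 2 to the given Hurewicz images, and lift them to $r\colon X\ra\prod Y_{m_\alpha}$. By lemmas \ref{hBP} and \ref{self}, $rf$ is an equivalence. Take $X'$ to be the fiber of $r$.
\end{proof}

\section{Review of $BoP$}\label{secrev}

For a spectrum $E$, put $\ol E=E\wedge C\eta$. There is a natural cofibration
\[
E\xrightarrow{\ c\ }\ol E\xrightarrow{\ p\ }\Sigma^2E,
\]
short exact on cohomology, and $\partial=cp$ has square zero. On homotopy, the kernel of $c$ is the image of $\eta$, and the image of $p$ is the kernel of $\eta$. The one exception to this notation is $\BPP=\bigvee_{a\ge0}\Sigma^{8a}BP$.

\begin{thm}[\cite{Peng}, {\cite[2.2, 2.9, 4.1, 7.1]{W}}]\label{known}\
\begin{enumerate}
\item $BoP$ is a summand of $MSU$ containing the bottom cell, and $H^*(BoP)=\bigoplus_{a\ge0}\sA(2,\infty)\iota_a$ with $|\iota_a|=8a$.
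\item There is a map $BoP\ra bo$ that is onto in homotopy. Its fiber has free homotopy with Poincar\'e series $\sum_{q\ge1}\xi^{8q-2}P_{k(q)}$.
\item {\rm(Baker)} $\ol{BoP}\simeq\BPP$.
\item For $i\ge2$, $\BoP i$ has free homology, which is in even degrees if $i$ is even. The map $c\colon\BoP i\ra\OS{\BPP}i$ is injective on homology, and $p\colon\OS{\BPP}i\ra\BoP{i+2}$ is onto.
\item $\BoP6\simeq\OS{bo}6\times\prod_{q\ge1}Y_{8q+4}$, the first projection being the map in {\rm(2)}.
\end{enumerate}
\end{thm}

Write $\iota_a$ also for $\iota_a\otimes1\in H^*(\ol{BoP})$, so that $\partial^*\iota_a=Sq^2\iota_a$. We choose the equivalence in (3) by lifting each $\iota_a$ to $\Sigma^{8a}BP$. Let $e_a\in\BPP_{8a}$ be the generator of the $a$-th summand, and put $e_a=0$ for $a<0$. By looking at cohomology, a self-map of a finite type wedge of suspensions of $BP$ is an equivalence if it is an isomorphism on $\pi_*/I\pi_*$.

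For $k\ge1$, the dual of $\sA(2,k)$ is $\Zq[\zeta_1^4,\zeta_2^2,\dots,\zeta_{k+1}^2,\zeta_{k+2},\dots]$. The dual of $\sA(k)$ is the same with $\zeta_1^2$ in place of $\zeta_1^4$. Recall that $Sq^2$ commutes with $Q_l$ for $l\ge1$. We use the following standard consequences.
\begin{enumerate}
\item[(A1)] $\sA(k)\cong\sA(2,k)\otimes H^*(C\eta)$. Right multiplication by $Sq^2$ on $\sA(k)$ is exact, with cokernel $\sA(2,k)$.
\item[(A2)] The first nonzero odd degree element of $\sA(k)$ or $\sA(2,k)$ is $Q_{k+1}$, in degree $2^{k+2}-1$. Below that degree these modules agree with $\sA(\infty)$ and $\sA(2,\infty)$.
\item[(A3)] For $l\ge2$, the kernel of $\sA(2,l-1)\ra\sA(2,l)$ is $\Sigma^{2^{l+1}-1}\sA(2,l)$.
\item[(A4)] Left multiplication by $Q_{k+1}$ on $\sA(2,k)$ is exact, since the dual derivation takes $\zeta_{k+2}$ to 1.
\item[(A5)] Left multiplication by $Sq^2$ on $\sA(2,\infty)$ is exact in positive degrees. Indeed, the dual is the tensor product of the complexes $\Zq[\zeta_m^4]\{1,\zeta_{m+1}^2\}$ with $\zeta_{m+1}^2\mapsto\zeta_m^4$.
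\end{enumerate}

\begin{lemma}\label{maps}
Let $E$ be a connective spectrum with $E_0=\Zp$, whose odd homotopy consists of a $\Zq$ in each degree $8j+1$, $j\ge0$. Suppose $\eta\colon E_{8j}\ra E_{8j+1}$ is onto and $\eta\colon E_{8j+1}\ra E_{8j+2}$ is injective. Then for each $N\ge0$ there is a map $BoP\ra\Sigma^{8N}E$ pulling the bottom class back to $\iota_N$.
\end{lemma}

\begin{proof}
$BoP$ has only even cells. Define the map on the $8N$-skeleton by an integral lift of $\iota_N$. The obstructions to extending it lie in $H^r(BoP;E_{8j+1})$ with $r=8(N+j)+2$. For $j=0$ the obstruction is $Sq^2\iota_N=0$.

For $j>0$ the obstruction is a cycle for the Atiyah--Hirzebruch differential $d_2$. This differential is $Sq^2$ followed by the coefficient map $\eta$, and the latter is injective because $BoP$ has free homology. By (A5) the obstruction is in the image of $Sq^2$. Changing the map on the $(r-2)$-cells by a cochain $w$ with values in $E_{8j}$ changes the obstruction by $Sq^2(\eta w)$. So we can make it zero.
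\end{proof}

By theorem \ref{known}(2), the lemma applies to $E=BoP$.

\section{The Hurewicz map for $\BoP i$, $i\ge2$}\label{sechur}

We need $\partial$ on $\BPP_*$ modulo $I^2$. This is a form of the Adams differential $d_2$ studied in \cite{Peng}. We need all of its terms, so we derive it here.

Let $\fa=(2,v_1)$. Both $\fa$ and the powers of $I$ are invariant ideals, so all maps between wedges of suspensions of $BP$ respect them. Since $|v_k|\equiv-2\pmod 8$ for $k\ge2$, we have
\begin{equation}\label{sparse}
\begin{aligned}
I\,\BPP_*&\subset(\fa+I^4)\BPP_*&&\text{in degree }8q,\\
I^2\,\BPP_*&=(\fa+I^5)\BPP_*&&\text{in degree }8q-2.
\end{aligned}
\end{equation}
In particular, \emph{any} map $\BPP\ra\Sigma^2\BPP$ takes the degree $8q$ part of $I\,\BPP_*$ into $I^2\,\BPP_*$.

\begin{prop}\label{diff}
Put $\tau_q=\sum_{k\ge2}v_ke_{q-2^{k-2}}$. Modulo $I^2$, we have $\partial e_q\equiv\tau_q$, and every $\partial$-cycle of degree $8q-2$ is congruent to $0$ or $\tau_q$.
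\end{prop}

\begin{proof}
We first show that for $k\ge2$,
\begin{equation}\label{leib}
\partial(v_ke_a)\equiv v_k\partial e_a+v_{k-1}^2e_a\pmod{\fa+I^3}.
\end{equation}
Regard $\partial$ as a matrix of left $BP_*$-linear functionals on $BP_*BP=BP_*[t_1,t_2,\dots]$. A functional $f$ acts on homotopy by $v\mapsto f(\eta_Rv)$. Composition is given by $(fg)(w)=\sum f(w'\eta_R g(w''))$, where $\Delta w=\sum w'\otimes w''$. We use the standard formulas, \cite[\S4.3]{Rav}, in which $v_0=2$:
\begin{gather*}
\Delta t_m\equiv\sum t_j\otimes t_{m-j}^{2^j}\pmod I,\qquad
\eta_Rv_k\equiv\sum v_jt_{k-j}^{2^j}\pmod{I^2},\\
\eta_Rv_k\equiv v_k+v_{k-1}t_1^{2^{k-1}}+v_{k-1}^2t_1\pmod{(v_0,\dots,v_{k-2})}.
\end{gather*}
Since $\partial^*\iota_a=Sq^2\iota_a$, we can write $\partial=r+\theta$. Here $r$ is diagonal and takes the coefficient of $t_1$, and the entries of $\theta$ take values in $I$.

Evaluate $\partial^2=0$ on $w=t_{m+1}t_m^{2^j-2}$, where $m\ge1$ and $j\ge2$, and work modulo $\fa+I^2$. We have $rr(w)=0$, because $w$ has at least three factors and so $\Delta w$ has no term $t_1\otimes t_1$. The entries of $\theta\theta(w)$ lie in $I^2$, and $r(\eta_RI)\subset\fa+I^2$. What remains is $\theta(\delta w)\equiv0$, where $\delta=(r\otimes1+1\otimes r)\Delta$ is taken modulo $I$. This $\delta$ is the derivation with $\delta t_1=0$ and $\delta t_{m+1}=t_m^2$, so $\delta w=t_m^{2^j}$. Thus the entries of $\partial$ take $t_m^{2^j}$ into $\fa+I^2$.

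Now apply $\partial$ to $\eta_Rv_k$ modulo $\fa+I^3$. By what we just proved, the only term linear in the $v$'s that contributes is $v_k$. A quadratic term contributes only if it has the form $v_iv_jt_1$, and then its degree forces $i=j=k-1$. This proves \eqref{leib}.

We prove the proposition by induction on $q$, the case $q=0$ being trivial. By \eqref{sparse}, a cycle of degree $8q-2$ has the form $\sum_{k=2}^{k(q)}\gamma_kv_ke_{q-2^{k-2}}$ modulo $\fa+I^5$, with $\gamma_k\in\Zq$. Applying $\partial$ gives
\[
\sum_k\gamma_k\bigl(v_k\tau_{q-2^{k-2}}+v_{k-1}^2e_{q-2^{k-2}}\bigr)\equiv0\pmod{\fa+I^3}.
\]
For $2\le k<k(q)$, the coefficient of $v_k^2e_{q-2^{k-1}}$ is $\gamma_k+\gamma_{k+1}$. So the $\gamma_k$ are all equal.

It remains to see that $\partial e_q\notin I^2\BPP_*$. By theorem \ref{known}(5), some $y\in BoP_{8q-2}$ has nonzero Hurewicz image in $\BoP6$. By theorem \ref{known}(4) and lemma \ref{hBP}, $cy\notin I^2\BPP_*$. Since $BoP_{8q-1}=0$, the element $y$ is in the image of $p$, so $cy\in\partial\BPP_{8q}$. Now use the sentence after \eqref{sparse}.
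\end{proof}

For $q\ge1$ and $y\in BoP_{8q-2}$, define $\lambda(y)\in\Zq$ by $cy\equiv\lambda(y)\tau_q\pmod{I^2}$. Then
\begin{equation}\label{lam}
w\equiv\lambda(pw)\,e_q\pmod I\qquad\text{for }w\in\BPP_{8q}.
\end{equation}
Let $Cy$ be the cofiber of $y$. Its even cohomology is that of $BoP$, and its odd cohomology is spanned by one class $u$ of degree $8q-1$. The functional operation $Q_k$ detects $v_k$ modulo $I^2$, so in $H^*(Cy)$ we have
\begin{equation}\label{cone}
Q_k\,\iota_{q-2^{k-2}}=\lambda(y)\,u\qquad\text{for }2\le k\le k(q).
\end{equation}

\begin{prop}\label{hur}
For $i\ge2$, the image of $h$ in $H_*(\BoP i)$ is $\Zq$ in degree $i$ and in the degrees $i+8q-2$ with $q\geq 1$ and $i\le8s(q)-2$. It is zero in all other degrees. For $y\in BoP_{8q-2}$, we have $h(y)\ne0$ if and only if $\lambda(y)=1$ and $i\le8s(q)-2$.
\end{prop}

\begin{proof}
By theorem \ref{known}(4), we can compute $h(cy)$ in $\OS{\BPP}i=\prod_a\OS{BP}{i+8a}$ instead. By lemma \ref{hBP}, only the coefficients mod 2 of the $e_a$ and the $v_ke_a$ matter. For $a>0$, the coefficient of $e_a$ in a cycle is even by proposition \ref{diff}. The term $v_1e_a$ can matter only if $a=0$, and $c$ is zero on the torsion group $BoP_2$.

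This leaves the degrees $8q-2$, where $cy\equiv\lambda(y)\tau_q$. The $k$-th term of $\tau_q$ has nonzero Hurewicz image exactly when $i+8q-2^{k+1}\le2^{k+1}-2$. This holds for some $k\le k(q)$ exactly when $i\le2^{k(q)+2}-8q-2=8s(q)-2$.
\end{proof}

\begin{prop}\label{shift}
For $N\ge1$ there is a map $\phi_N\colon BoP\ra\Sigma^{8N}BoP$ such that, for all $a\ge0$, $\phi_N^*\iota_a\equiv\iota_{a+N}$ modulo the image of $Sq^2$, and $\ol\phi_Ne_{a+N}\equiv e_a\pmod I$.
\end{prop}

\begin{proof}
Take the map of lemma \ref{maps}. By (A5), $\phi_N^*\iota_a=\gamma_a\iota_{a+N}+Sq^2w_a$ for some $\gamma_a$ and $w_a$, with $\gamma_0=1$. It follows that $\ol\phi_Ne_{a+N}\equiv\gamma_ae_a$.

Let $a\ge1$ and $y=pe_{a+N}$. By \eqref{lam}, $\lambda(y)=1$ and $\lambda(\phi_Ny)=\gamma_a$. Apply \eqref{cone} with $k=2$ to both ends of $Cy\ra C(\phi_Ny)$. In $H^*(Cy)$ we get
\[
\gamma_au=Q_2(\gamma_{a-1}\iota_{a+N-1}+Sq^2w_{a-1})=\gamma_{a-1}u+Sq^2Q_2w_{a-1}.
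\]
The class $Q_2w_{a-1}$ has odd degree less than $|u|$, so it is zero. Hence every $\gamma_a$ is 1.
\end{proof}

\section{$BoP$ as an $MSU$-module}\label{secmod}

The construction of $\BoPn n$ rests on the following result, whose proof takes up this section. The idea of building $BoP$ by module methods over $MSU$ was suggested in \cite{BM}.

\begin{prop}\label{J}
For $N\ge1$ there is a map of connective spectra $j\colon J\ra BoP$ with these two properties.
\begin{enumerate}
\item $J_*$ is free, with Poincar\'e series $\sum_{q\ge N}\xi^{8q-2}P_{k(q)}$.
\item For each $q\ge N$, some $y\in J_{8q-2}$ has $\lambda(jy)=1$.
\end{enumerate}
\end{prop}

The spectrum $W=\ol{MSU}$ represents $c_1$-spherical bordism. We recall its structure, with the sign of $p$ chosen to match.

\begin{thm}[\cite{CF}, {\cite[Ch.~X]{Stong}}; see \cite{CLP,CP}]\label{stong}
The torsion of $MSU_*$ lies in degrees $1$ and $2$ mod $8$, and its odd groups lie in degrees $1$ mod $8$. The map $W_*\ra MU_*$ is injective, and $MU_4/W_4$ is generated by $V=[\mathbb CP^1]^2-[\mathbb CP^2]$. Under the product $a*a'=aa'+2V\partial a\,\partial a'$, we have $W_*=\Zp[x_1,x_3,x_4,\dots]$ with $|x_i|=2i$. In this ring,
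\[
\partial x_1=2,\qquad\partial x_{2j}=x_{2j-1},\qquad\partial(aa')=a\,\partial a'+a'\,\partial a-x_1\,\partial a\,\partial a'.
\]
\end{thm}

We need $W$ to be a module over a structured ring. Let $X(2)$ be the Thom spectrum of the double loop map $\Omega SU(2)\ra\Omega SU\simeq BU$, and let $T=MSU\wedge X(2)$. This is an $E_2$-algebra over $MSU$, so $T$-modules have an associative, $MSU$-linear smash product $\wedge_T$, \cite[\S7.1]{HA}. The 2-skeleton of $X(2)$ is $C\eta$, which gives maps $W\ra T\ra MU$.

\begin{lemma}\label{T}
$T_*$ is a subring of $MU_*$ containing $b=2V$. The composite $W\ra T\ra T/b$ is an equivalence of $MSU$-modules and identifies the ring $W_*$ with $T_*/b$.
\end{lemma}

\begin{proof}
Since $\eta=0$ in the ring $T$, it is a retract of $\ol T=W\wedge X(2)$. So $T_*$ is free and in even degrees. The map $T\ra MU$ is a rational equivalence by the Thom isomorphism, so it is injective on homotopy.

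By the relative Hurewicz theorem and the Thom isomorphism, $T_4/W_4\ra MU_4/W_4$ is the map $H_4(\Omega S^3;\Zp)\ra H_4(\mathbb CP^\infty;\Zp)$. This is multiplication by 2. So $b$ lies in $T_4$ and generates $T_4/W_4$. With $\Zp$ coefficients, $H_*(T)=H_*(MSU)[b_1]$ and $H_*(W)=H_*(MSU)\{1,b_1\}$, where $|b_1|=2$. The Hurewicz image of $b$ is therefore a unit times a monic quadratic in $b_1$, and $W\ra T/b$ is a homology isomorphism. Finally, $a*a'\equiv aa'\pmod b$.
\end{proof}

Since $T$ has even homotopy, we can choose a map of homotopy ring spectra $BP\ra T$. It takes each $v_l$ to a polynomial generator of $MU_*$. So in $W_*=T_*/b$, the element $v_l$ is a unit multiple of $x_{2^l-1}$ modulo decomposables.

For $j\ge2$, put $y_j=x_{2j-1}$, $z_j=x_{2j}$ and $z_j'=z_j-x_1y_j$ in $W_*$. Then $\partial z_j'=-y_j$ and $\partial(z_jz_j')=0$. As $MSU_{8j-2}$ is torsion free, $p(z_jz_j')=0$. So $z_jz_j'=c\omega_j$ for some $\omega_j\in MSU_{8j}$. Let $L_j=MSU/\omega_j$.

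The element $z_j$ does not come from $MSU_*$, but we can kill it together with $y_j$. The composite of $MSU$-module maps
\begin{equation}\label{kos}
\Sigma^{8j-2}MSU\xrightarrow{\ z_j'\ }\Sigma^{4j-2}W\xrightarrow{\ p\circ z_j\ }MSU
\end{equation}
is $p(z_jz_j')=0$. Extend the second map over the cofiber $C_j$ of the first, and let $K_j$ be the cofiber of $C_j\ra MSU$.

\begin{lemma}\label{K}
If $U$ is a $T$-module and $(y_j,z_j')$ is a regular sequence on $U_*$, then $\pi_*(U\wedge_{MSU}K_j)=U_*/(y_j,z_j')$. The map $MSU\ra K_j$ extends over $L_j$.
\end{lemma}

\begin{proof}
Extend scalars in \eqref{kos} to $T$. The multiplication and $1\wedge p$ identify $T\wedge_{MSU}W$ with $T\vee\Sigma^2T$, and $a\in W_*$ has coordinates $(a,\partial a)$. So the first map is the column $(z_j',-y_j)$. The second is a row with first entry $y_j$. The composite is zero and $T_*$ is a domain, so the row is $(y_j,z_j')$. This is the Koszul complex, and the first statement follows.

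In particular, $\ol{K_j}$ has the even homotopy $W_*/(y_j,z_j)$. So the odd homotopy of $K_j$ is torsion, and the image of $\omega_j$ lies in $\eta\,\pi_{8j-1}(K_j)$. Since $MSU_{8j-1}=0$, the group $\pi_{8j-1}(K_j)$ embeds in $\pi_{8j-2}(C_j)=W_{4j}/\Zp z_j'$, which is torsion free. Hence $\pi_{8j-1}(K_j)=0$, and $\omega_j$ maps to zero.
\end{proof}

For $l\ge2$, write a subscript $(l)$ for the subscript $j=2^{l-1}$. Thus $|y_{(l)}|=2^{l+1}-2$ and $|z_{(l)}|=2^{l+1}$. For $1\le k\le\infty$, let $M_k$ be the smash product over $MSU$ of the $L_{(l)}$ for $2\le l\le k$ and of the $K_j$ for all the other $j\ge2$. The infinite product is the colimit along the unit maps. By lemmas \ref{T} and \ref{K}, $\ol{M_k}$ is a $T$-module whose homotopy is the quotient
\[
\Lambda_k=\Zp[x_1,y_{(l)},z_{(l)}:2\le l\le k]\big/\bigl(z_{(l)}z'_{(l)}\bigr)
\]
of $W_*$, with the induced $\partial$. Lemma \ref{K} also gives maps $M_\infty\ra M_k$ inducing the quotient maps $\Lambda_\infty\ra\Lambda_k$. Let $z^{[q]}$ be the unique square-free monomial of degree $8q$ in the $z_{(l)}$. Then $\Lambda_k$ is free over $\Zp[x_1,y_{(2)},\dots,y_{(k)}]$ on the $z^{[q]}$ with $0\le q<2^{k-1}$.

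\begin{lemma}\label{module}
The composite $f\colon BoP\ra MSU\ra M_\infty$ is an equivalence. Under it, $\lambda(pz^{[q]})=1$ for $q\ge1$.
\end{lemma}

\begin{proof}
The ring $\Lambda_\infty/I\Lambda_\infty$ is generated by the $z_{(l)}$, and their squares are zero. So the $z^{[q]}$ generate $\Lambda_\infty$ over $BP_*$, and they do so freely by a count of ranks. They therefore give an equivalence $\ol{M_\infty}\simeq\BPP$.

We show by induction that $\ol fe_q\equiv z^{[q]}\pmod I$. This is clear for $q=0$. If it holds below $q$, then $\ol f$ induces an equivalence between the wedges of the first $q$ summands. So $\partial\ol fe_q=\ol f\partial e_q$ is not in $I^2\Lambda_\infty$, by proposition \ref{diff}. The sentence after \eqref{sparse} gives $\ol fe_q\notin I\Lambda_\infty$, as required. Hence $\ol f$ is an equivalence. So $f$ is a homology isomorphism, and an equivalence. The last statement is \eqref{lam}.
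\end{proof}

From now on we identify $BoP$ with $M_\infty$.

\begin{lemma}\label{Phi}
The fiber $\Phi$ of $BoP\ra M_k$ has free homotopy, with Poincar\'e series $\sum_{q\ge2^{k-1}}\xi^{8q-2}P_{k(q)}$.
\end{lemma}

\begin{proof}
$\ol\Phi_*$ is the kernel of $\Lambda_\infty\ra\Lambda_k$, and all three are free over $\Zp[x_1]$. Modulo 2, the differential is $x_1$-linear. Modulo $(2,x_1)$, both $\Lambda_\infty$ and $\Lambda_k$ become Koszul complexes with homology $\Zq$, so $\ol\Phi_*/(2,x_1)$ is acyclic. Since everything is bounded below and of finite type, $\ol\Phi_*/2$ and then $\ol\Phi_*$ are acyclic.

The derived couple of the exact couple $(\eta,c,p)$ now shows that $\eta$ is bijective on $\eta\Phi_*$. This group is bounded below, so it is zero. Thus $0\ra\Phi_*\ra\ol\Phi_*\ra\Phi_{*-2}\ra0$ is exact. Finally, the series of $\Lambda_l$ exceeds that of $\Lambda_{l-1}$ by
\[
\Bigl((1+\xi^{2^{l+1}})P_l-P_{l-1}\Bigr)\sum_{a<2^{l-2}}\xi^{8a}=(1+\xi^2)\sum_{k(q)=l}\xi^{8q-2}P_l.
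\]
Sum over $l>k$ and divide by $1+\xi^2$.
\end{proof}

\begin{lemma}\label{G}
For $2\le k<\infty$ there is a filtration by $T$-modules
\[
0=G^{2^{k-1}}\lra\cdots\lra G^1\lra G^0=\ol{M_k}
\]
such that $z^{[q]}$ lifts to $G^q$, and $\pi_*(G^q/G^{q+1})$ is free over $\Zp[v_1,\dots,v_k]$ on one generator of degree $8q$.
\end{lemma}

\begin{proof}
Let $R_l=T/(z_{(l)}z'_{(l)})$, the product being taken in $T_*$. An even degree $T$-module self-map of $T/b$ is determined by its value on 1, because $T/b$ has even homotopy. So $T/b\wedge_{MSU}L_{(l)}\simeq T/b\wedge_TR_l$. Apply this to one $l$ at a time, using the $MSU$-linearity of $\wedge_T$. We get
\[
\ol{M_k}\simeq U\wedge_TR_k\wedge_T\dots\wedge_TR_2,
\]
where $U$ is the smash product of $T/b$ with the $K_j$ that occur in $M_k$. Its homotopy is $U_*=\Zp[x_1,y_{(l)},z_{(l)}:2\le l\le k]$.

There is a cofibration $\Sigma^{2^{l+1}}T/z'_{(l)}\ra R_l\ra T/z_{(l)}$ whose first map takes 1 to $z_{(l)}$. Regard it as a decreasing filtration of $R_l$, with the left term in weight $2^{l-2}$ and the right term in weight 0. Give $\ol{M_k}$ the product filtration. Then $z^{[q]}$ lifts to $G^q$. Each $q<2^{k-1}$ has a unique binary expansion, so $G^q/G^{q+1}$ is the $8q$-fold suspension of the quotient of $U$ by one of $z_{(l)},z'_{(l)}$ for each $l$. The homotopy of this quotient is $\Zp[x_1,y_{(2)},\dots,y_{(k)}]=\Zp[v_1,\dots,v_k]$.
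\end{proof}

\begin{proof}[Proof of proposition \ref{J}]
Let $k=k(N)$, and let $J$ be the homotopy pullback of
\begin{equation}\label{pull}
BoP\lra M_k\xleftarrow{\ p\ }\Sigma^{-2}\ol{M_k}\longleftarrow\Sigma^{-2}G^N.
\end{equation}
The fibration $\Phi\ra J\ra\Sigma^{-2}G^N$ and lemmas \ref{Phi} and \ref{G} give (1). For $q\ge N$, the image of $z^{[q]}$ in $\Lambda_k$ lifts to $G^N$; it is zero if $q\ge2^{k-1}$. So $pz^{[q]}\in BoP_{8q-2}$ lifts to $J$, and lemma \ref{module} gives (2).
\end{proof}

\section{Proof of the splitting}\label{secsplit}

Fix $n\ge2$ and put $N=n-1$. With $J$ as in proposition \ref{J} and $\phi_N$ as in proposition \ref{shift}, define
\begin{equation}\label{def}
\BoPn n=\text{fiber}\bigl(\Sigma^{2-8N}J\xrightarrow{\ \phi_Nj\ }\Sigma^2BoP\bigr).
\end{equation}

Next we construct $\rho$. Both $J$ and $\ol J$ have even homotopy. So for $q\ge N$, the element of proposition \ref{J}(2) is $p$ of an element of $\ol J_{8q}$, and that element extends to a map $\Sigma^{8q}BP\ra\ol J$. Together these give $g\colon\Sigma^{8N}\BPP\ra\ol J$. By \eqref{lam}, the composite $\ol\jmath g$ takes the generator of degree $8q$ to $e_q$ modulo $I$. By proposition \ref{shift}, $\psi=\ol\phi_N\,\ol\jmath\,g$ is then a self-equivalence of $\Sigma^{8N}\BPP$. By the naturality of $p$, the composite
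\[
\BPP\xrightarrow{\ pg\psi^{-1}\ }\Sigma^{2-8N}J\xrightarrow{\ \phi_Nj\ }\Sigma^2BoP
\]
is $p$. Taking fibers over $\Sigma^2BoP$ gives $\rho$ and a homotopy pullback square
\begin{equation}\label{square}
\begin{array}{ccc}
BoP&\xrightarrow{\ \ c\ \ }&\BPP\\[3pt]
{\scriptstyle\rho}\big\downarrow\ &&\qquad\big\downarrow{\scriptstyle pg\psi^{-1}}\\[5pt]
\BoPn n&\lra&\Sigma^{2-8N}J.
\end{array}
\end{equation}

\begin{lemma}\label{section}
The map $\rho\colon\BoP{8n-2}\ra\OS{\BoPn n}{8n-2}$ has a section. The fiber $F_n$ of $\rho$ has free homotopy, with Poincar\'e series $\sum_{s(q)\ge n}\xi^{8q-2}P_{k(q)}$.
\end{lemma}

\begin{proof}
The space of index $8n-2$ for $\Sigma^{2-8N}J$ is $\OS J8$. We claim that
\begin{equation}\label{cover}
\prod_{q\ge N}Y_{8q+6}\lra\prod_{q\ge N}\OS{BP}{8q+6}\xrightarrow{\ pg\ }\OS J8
\end{equation}
is an equivalence. Since $2^{k(q)+1}\le8q\le2^{k(q)+2}-8$, we have $Y_{8q+6}=\OS{\BPn{k(q)}}{8q+6}$ and $\Omega^2Y_{8q+6}=Y_{8q+4}$. Loop \eqref{cover} twice and compose with $j\colon\OS J6\ra\BoP6$. By proposition \ref{hur}, the bottom cell of each $Y_{8q+4}$ has nonzero Hurewicz image there. By lemma \ref{off}, the map \eqref{cover} is split injective on homotopy. By proposition \ref{J}(1), its source and target have free homotopy groups of the same ranks. This proves the claim.

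So the right side of \eqref{square} has a section on the spaces of index $8n-2$, and we pull it back to a section of $\rho$. The two vertical maps have the same fiber, so $\pi_*(F_n)$ is free. By \eqref{tele}, its series is
\[
\sum_{a\ge0}\xi^{8a}\bigl(P_\infty-P_{k(a+N)}\bigr)=\sum_{a\ge0}\ \sum_{2^{l-2}>a+N}\xi^{8a+2^{l+1}-2}P_l.
\]
Put $q=a+2^{l-2}$. The condition $2^{l-2}>a+N$ says exactly that $k(q)=l$ and $s(q)\ge n$.
\end{proof}

In particular $\BoPn n$ is connective. For $n=1$ we let $\rho$ be the map $BoP\ra bo$, and the lemma holds by theorem \ref{known}(2) and (5).

\begin{proof}[Proof of theorem \ref{main}]
Suppose $2\le i\le8n-1$ and $\rho$ has a section on the spaces of index $i$. Then $\BoP i\simeq\OS{\BoPn n}i\times\OS{F_n}i$, so $\OS{F_n}i$ has free homology as well as free homotopy. If $s(q)\ge n$, then $2^{k(q)+1}\le i+8q-2\le2^{k(q)+2}-3$. So theorem \ref{wilson} and lemma \ref{section} give
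\[
\OS{F_n}i\simeq\prod_{s(q)\ge n}Y_{i+8q-2}=\prod_{s(q)\ge n}\OS{\BPn{k(q)}}{i+8q-2}.
\]
For $i\le8n-2$ we get a section by looping the one in lemma \ref{section}, and \eqref{split} follows. For $i=8n-1$, the factors with $s(q)=n$ would contradict proposition \ref{hur}. So there is no section for this $i$ or any larger one. This proves (1).

If $8n-10<i\le8n-2$, the conditions $i\le8s(q)-2$ and $s(q)\ge n$ are equivalent. By proposition \ref{hur}, the Wilson factors in \eqref{split} then carry the whole image of $h$ above degree $i$. So $\OS{\BoPn n}i$ is minimal. The Wilson factors are minimal by lemma \ref{hBP}. This proves (2).

For (3), let $i=8n-2$. If $s(q)=n$, then $q=2^{k-1}-n$ with $2^{k-2}\ge n$, and $i+8q-2=2^{k+2}-4$. Map the corresponding factors $Y_{2^{k+2}-4}$ of \eqref{split} to $\OS{\BoPn{n+1}}i$. Their bottom cells still have nonzero Hurewicz images, since the complementary factor $\OS{F_{n+1}}i$ has no Hurewicz image in these degrees. By lemma \ref{off},
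\[
\OS{\BoPn{n+1}}i\simeq X'\times\prod_{2^{k-2}\ge n}Y_{2^{k+2}-4},
\]
and $X'$ is minimal by proposition \ref{hur}. Now $X'$ and $\OS{\BoPn n}i$ are minimal retracts of $\BoP i$ containing the bottom cell. So there are maps between them in both directions that are isomorphisms on $\pi_i$. Both composites are equivalences by lemma \ref{self}.
\end{proof}

\begin{remark}
The last argument shows that the space $\OS{\BoPn n}{8n-2}$ does not depend on our choices. We make no such claim for the spectrum.
\end{remark}

\section{The stable conjecture, Part 1}\label{secfilt}

We keep $N=n-1\geq 1$ and $k=k(N)$.

\begin{lemma}\label{gr}
In lemma \ref{G}, $H^*(G^q/G^{q+1})\cong\Sigma^{8q}\sA(k)$.
\end{lemma}

\begin{proof}
This is the usual computation for $\BPn k$. Let $U_j$ be the quotient of the $T$-module $\Sigma^{-8q}G^q/G^{q+1}$ by $v_{j+1},\dots,v_k$, where $v_0=2$. Then $U_{-1}=H\Zq$. The $v_j$ have zero stable Hurewicz image, so they act trivially on the homology of $T$-modules. This gives exact sequences
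\[
0\ra\Sigma^{2^{j+1}-1}H^*(U_j)\ra H^*(U_{j-1})\ra H^*(U_j)\ra0.
\]
If the middle term is $\sA(j-1)$, then $H^*(U_j)$ is cyclic. So the kernel is generated by the only nonzero element of degree $2^{j+1}-1$, which is $Q_j$. Now induct on $j$.
\end{proof}

\begin{proof}[Proof of theorem \ref{filt}]
Let $H=H^*(\ol{M_k})$ and $H[q]=H^*(\ol{M_k}/G^q)$. By induction on $q$, the sequences
\[
0\ra H[q]\ra H[q+1]\ra\Sigma^{8q}\sA(k)\ra0
\]
are exact. Indeed, the connecting map takes the generator to the odd degree $8q+1<2^{k+2}-1$, where $H[q]$ vanishes by (A2).

By lemma \ref{Phi}, $H\ra H^*(\BPP)$ is an isomorphism below degree $2^{k+2}-2$. So $H$ contains classes $\iota_a$ for $a<2^{k-1}$, with $\partial^*\iota_a=Sq^2\iota_a$, and $H[q]$ is the submodule generated by the $\iota_a$ with $a<q$. Thus $\partial^*$ preserves the filtration and acts on each quotient as right multiplication by $Sq^2$. By (A1), $\partial^*$ is exact on each $H[q]$ and each $H/H[q]$. Taking cokernels of $\partial^*$ gives
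\[
0\ra H'\ra H^*(M_k)\ra H''\ra0,
\]
where $H'$ comes from $H[N]$ and $H''$ from $H/H[N]=H^*(G^N)$. The module $H'$ is filtered with quotients $\Sigma^{8a}\sA(2,k)$ for $a<N$, and $H''$ with quotients $\Sigma^{8q}\sA(2,k)$ for $N\le q<2^{k-1}$. The map $H^*(M_k)\ra H^*(\Sigma^{-2}G^N)$ from \eqref{pull} is induced by $\partial^*$. So its kernel is $H'$ and its cokernel is $\Sigma^{-2}H''$.

Let $B$ be the fiber of $\phi_N$. By proposition \ref{shift}, $H^*(B)=\bigoplus_{a<N}\sA(2,\infty)\iota_a$. The map $H'\ra H^*(B)$ preserves filtrations and is the surjection $\sA(2,k)\ra\sA(2,\infty)$ on each quotient. So it is onto. By (A3), its kernel $H'''$ is filtered with quotients $\Sigma^{8a+2^{l+1}-1}\sA(2,l)$ for $a<N$ and $l>k$.

By \eqref{pull} and \eqref{def}, there is a cofibration
\[
\Sigma^{8N-2}\BoPn n\lra B\vee\Sigma^{-2}G^N\lra M_k.
\]
On cohomology, its second map has kernel $H'''$ and cokernel $\Sigma^{-2}H''$. Therefore
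\[
0\ra\Sigma^{-8N}H''\ra H^*(\BoPn n)\ra\Sigma^{1-8N}H'''\ra0
\]
is exact. The left term gives the pairs $(8(q-N),k)$ of $\sL_n$, and the right term gives the pairs $(2^{l+1}-8(N-a),l)$. For $\BPP\langle n\rangle$, tensor with $H^*(C\eta)$ and use (A1).
\end{proof}

\section{The stable conjecture, Part 2}\label{secfalse}

Let $E$ be as in theorem \ref{false}. Put $k=k(n-1)$, $q=2^{k-1}$ and $D=8q-1=|Q_{k+1}|$. Then $q$ is the least integer with $s(q)\ge n$. The splitting forces one relation in the cohomology of $E$.

\begin{lemma}\label{rel}
Let $\iota$ generate $H^0(E)$. There is a class $\kappa\in H^{D-7}(E)$ with $Sq^2\kappa=0$ and $Q_2\kappa=Q_{k+1}\iota$.
\end{lemma}

\begin{proof}
Let $i=8n-2$. The assumed splitting and proposition \ref{hur} show that $\OS Ei$ is minimal. The splitting also shows that $E$ satisfies the hypotheses of lemma \ref{maps}. So there is a map $f\colon BoP\ra E$ that is an isomorphism on $\pi_0$. The composite $\OS Ei\ra\BoP i\ra\OS Ei$ is an equivalence by lemma \ref{self}. Hence $\BoP i\simeq\OS Ei\times\OS Fi$, where $F$ is the fiber of $f$.

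Comparing the two splittings, the lowest homotopy group of $F$ is $\Zp$, in degree $8q-2$. Its generator gives an element $y\in BoP_{8q-2}$ with nonzero Hurewicz image in $\BoP i$. So $\lambda(y)=1$, and \eqref{cone} gives $Q_2\iota_{q-1}=u=Q_{k+1}\iota_0$ in $H^*(Cy)$. The induced map $Cy\ra E$ has $(D-1)$-connected fiber. On cohomology it is therefore an isomorphism below degree $D$ and injective in degree $D$. Let $\kappa$ correspond to $\iota_{q-1}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{false}]
Let $\sA(2,k)^{\le D}$ be the quotient of $\sA(2,k)$ by its elements of degree greater than $D$. We claim that no $\sA$-linear map $\pi\colon H^*(E)\ra\sA(2,k)^{\le D}$ has $\pi\iota=1$. For such a map, (A2) and (A5) would give $\pi\kappa=Sq^2w$ for some $w$. Then $Q_{k+1}=Q_2Sq^2w=Sq^2Q_2w$. But $Q_2w$ has odd degree less than $D$, so it is zero, while $Q_{k+1}\neq0$. This proves the claim. Since $(0,k)\in\sL_n$, the first statement of the theorem follows.

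Suppose the cofibration in the second statement exists. Then $H^*(E)$ is the cokernel of an $\sA$-linear map $\delta$ of degree 2 from $H=\bigoplus_{\sL_n}\Sigma^d\sA(l)$ to itself. Call a generator $g$ of $H$ \emph{low} if $l=k$ and \emph{high} if $l>k$. Put $m=2^{k+2}-8(n-1)\le2^{k+1}$. The low generators have degree at most $m-8$, and the high ones have degree at least $m$.

Let $\sigma$ be the composite $H\ra H^*(E)\xrightarrow{f^*}H^*(BoP)\ra\sA(2,\infty)\iota_0$, with $f$ as above. Identify $\sA(2,\infty)$ with $\sA(2,k)$ below degree $D$. Define $\pi\colon H\ra\sA(2,k)$ by $\pi g=\sigma g$ for low $g$ and $\pi g=0$ for high $g$. This is well defined, because for low $g$ and $j\le k$ the element $Q_j\pi g$ has odd degree less than $D$.

Below degree $m$ we have $\pi=\sigma$, so $\pi\delta g=0$ for low $g$. For high $g$, the element $\pi\delta g$ is killed by $Q_{k+1}$. By (A4), it is zero unless its degree, which is even, exceeds $D$. So $\pi$ induces a map $H^*(E)\ra\sA(2,k)^{\le D}$ taking $\iota$ to 1. This contradicts the claim.
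\end{proof}

\section{Slack's conjecture}\label{secslack}

We build the examples from two self-maps of $BoP$.

The first is $\phi=\phi_1\colon BoP\ra\Sigma^8BoP$. The group $BoP_{8j+1}\cong bo_{8j+1}$ is generated by the image of Adams' element $\mu_{8j+1}$ of the stable stems, \cite{Adams}. Since $\phi$ is null on the bottom cell, it is zero on odd homotopy.

The second comes from the module structure in lemma \ref{module}. We have $\partial(x_1^4)=0$ and $MSU_6$ is torsion free, so $x_1^4=c\beta$ for some $\beta\in MSU_8$. The element $x_1^{4j}$ is not a boundary in $\Lambda_\infty$, because all boundaries in $\Lambda_1=\Zp[x_1]$ are divisible by 2. So $\beta^j\in BoP_{8j}$ is not in the image of $p$, and $\eta\beta^j\ne0$. Thus the odd homotopy of $BoP$ is $\Zq[\beta]\,\eta$. On $\BPP_*$, the map $\beta$ acts as $x_1^4$, which is zero modulo $I$.

Let $S=\{0=m_0<m_1<\cdots\}$ be an infinite set of integers with $m_r-m_{r-1}\ge2$. There are uncountably many such sets. Put
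\[
X=\bigvee_{r\ge0}\Sigma^{8m_r}BoP.
\]
Let $\Theta\colon X\ra\Sigma^8X$ map the $r$-th summand by $\phi$ to the $r$-th summand and, if $r\ge1$, by $\beta^{m_r-m_{r-1}-1}$ to the $(r-1)$-st. Let $E=E(S)$ be the fiber of $\Theta$. It is connective, with $E_0=\Zp$.

\begin{lemma}\label{ES}\
\begin{enumerate}
\item $H_*(\OS E8)\ra H_*(\OS X8)$ is injective. So $\OS E8$ has free homology in even degrees.
\item For $j\ge1$, the group $E_{8j-1}$ is zero if $j\in S$ and is $\Zq$ otherwise.
\item $\OS E8$ is the product of a minimal space $Z(S)$, which contains the bottom cell, and spaces $Y_m$ with $m$ even.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $e_a^r$ for the generators of $\ol X_*$, and $\ol X^+$ for the wedge of the copies of $BP$ with $a\ge1$. Modulo $I$, the map $\ol\Theta$ takes $e^r_a$ to $e^r_{a-1}$. So it restricts to an equivalence on $\ol X^+$, and $\ol X_*=\ol E_*\oplus\ol X^+_*$.

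Since $\Theta p=p\ol\Theta$, theorem \ref{known}(4) shows that $\Theta\colon\OS X8\ra\OS X{16}$ is onto in homology. So $H^*(\OS X8)$ is free over its sub-Hopf algebra $H^*(\OS X{16})$. The Eilenberg--Moore spectral sequence then shows that $H^*(\OS E8)$ is a quotient of $H^*(\OS X8)$. This proves (1).

Since $X_{8j-1}=0$, the group $E_{8j-1}$ is the cokernel of $\Theta$ in degree $8j$. The image of $\Theta$ contains the image of $p$, which is the kernel of $\eta$. So $\eta$ identifies this cokernel with the one in degree $8j+1$. On odd homotopy only the powers of $\beta$ in $\Theta$ act. The $r$-th summand of $\Sigma^8X$ therefore contributes a $\Zq$ exactly when $m_r<j<m_{r+1}$. This proves (2).

For (3), let $y\in E_d$ with $d>0$ have nonzero Hurewicz image in $\OS E8$. By (1), its image $y'\in X_d$ has nonzero Hurewicz image in $\OS X8$. By proposition \ref{hur}, either $d\equiv6\pmod8$, or $d=8m_r$ and $y'$ has an odd coefficient on the bottom cell of the $r$-th summand. In the second case $r\ge1$, and the $(r-1)$-st component of $\Theta(\eta y')$ is nonzero. That is impossible, since $\Theta y'=0$.

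So $d\equiv6\pmod8$, and $y'=p(w_0+w_1)$ with $w_0\in\ol E_{d+2}$ and $w_1\in\ol X^+_{d+2}$. We have $p\ol\Theta w_1=\Theta y'=0$. By \eqref{lam}, $\ol\Theta w_1$ involves only the $e_0^r$ modulo $I$, so $w_1$ involves only the $e_1^r$. As $8s(1)-2=6<8$, proposition \ref{hur} gives $h(pw_1)=0$. By (1), $h(y)=h(pw_0)$.

Since $\ol E$ has even homotopy, $w_0$ extends over $\Sigma^{d+2}BP$. So $pw_0$ extends to a map $Y_{d+8}\ra\OS{BP}{d+8}\ra\OS E8$. Do this for a basis of the image of $h$ above degree 8, and apply lemma \ref{off}. The remaining factor is minimal.
\end{proof}

\begin{proof}[Proof of theorem \ref{slack}]
Suppose $\OS{E(S)}8$ is a product of spaces from the collection. Exactly one factor $Z'$ has $\pi_8\ne0$. The inclusions and projections give maps $Z(S)\ra Z'\ra Z(S)$ that are isomorphisms on $\pi_8$, and the composite is an equivalence because $Z(S)$ is minimal. By lemma \ref{ES}(3), $Z(S)$ carries all the odd homotopy of $\OS{E(S)}8$. Hence so does $Z'$. By lemma \ref{ES}(2), for $j\ge1$ we have $\pi_{8j+7}(Z')=0$ if and only if $j\in S$.

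Thus $Z'$ determines $S$. A countable collection can therefore account for only countably many of the spaces $\OS{E(S)}8$.
\end{proof}

\end{document}
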